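\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Korn's Inequality and $L^p$ Estimates for Peridynamic Systems with Arbitrary Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all symmetric kernels for which the strongly coupled system of linearized bond-based peridynamics on $\R^d$ is solvable in $L^p$ with maximal regularity. For every $1<p<\infty$, they are exactly the kernels that satisfy the nonlocal Korn inequality in $L^2$. The kernel may be any symmetric L\'evy measure, with no density, order or scaling, and the estimates depend on it only through the Korn constant. For $p\ge2$ the same condition is necessary and sufficient for the Marcinkiewicz integral of projected differences to characterize the associated potential space. We also show that the parabolic estimate fails for every $p\neq2$ if the kernel is allowed to depend measurably on time, even when its symbol is uniformly elliptic.
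\end{abstract}

\section{Introduction}

In the peridynamic description of a solid \cite{Silling}, points at a finite distance exert forces on one another, and the strength of these interactions is prescribed by a kernel. The kernel is constitutive information. It may be integrable or singular, isotropic or concentrated along fibers, and for a lattice of springs it is a sum of point masses. One would therefore like a regularity theory that does not depend on its particular form. We develop such a theory for homogeneous materials that fill the whole space.

Let $d\ge2$ and let $\nu$ be a symmetric L\'evy measure, that is, an even Borel measure on $\R^d\setminus\{0\}$ with $\int\min(1,|h|^2)\,\nu(dh)<\infty$. Write $e_h=h/|h|$ and $\Delta_hu(x)=u(x+h)-u(x)$. Under a small displacement $u$, the bond from $x$ to $x+h$ is elongated by $\Delta_hu(x)\cdot e_h$. The resulting force density is $-\bL u$, where
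\begin{equation}\label{op}
\bL u(x)=\frac12\int (e_h\otimes e_h)\big(2u(x)-u(x+h)-u(x-h)\big)\,\nu(dh).
\end{equation}
Deleting the matrix $e_h\otimes e_h$ gives an uncoupled operator $L$. The corresponding measures of local smoothness are
\[
D(u)=\Big(\frac12\int|\Delta_hu\cdot e_h|^2\,\nu(dh)\Big)^{1/2},\qquad
\Upsilon(u)=\Big(\frac12\int|\Delta_hu|^2\,\nu(dh)\Big)^{1/2}.
\]

We have two aims. One is to decide for which $\nu$ the system $\bL u+\lambda u=f$ has, for every $f\in L^p$, a unique solution with $u$ and $Lu$ in $L^p$. The other is to decide when $D(u)$ controls $\Upsilon(u)$ in $L^p$, $p\ge2$. For $p=2$, Plancherel's theorem reduces both questions to one inequality between symbols. We prove that this inequality is the answer for the other exponents as well.

The classical counterparts of $\bL$, $L$, $D(u)$ and $\Upsilon(u)$ are the Lam\'e operator, the Laplacian, the strain and the gradient. Our questions thus correspond to the $W^{2,p}$ estimate for the Lam\'e system and to Korn's inequality in $L^p$. Both classical results rest on the smoothness and homogeneity of a symbol. For general $\nu$ the symbol of $\bL$ is only continuous. Moreover, $\bL$ has no maximum principle and generates no Markov process.

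The results are stated and compared with earlier work in Section~\ref{sec:main}. Section~\ref{sec:solv} treats solvability and Section~\ref{sec:pot} treats the potential spaces. Section~\ref{sec:ex} contains two counterexamples that mark the limits of the theory.

\section{Statement of main results}\label{sec:main}

Functions may be complex valued. We write $\langle u,w\rangle=\int u\cdot w\,dx$ and $\widehat u(\xi)=\int e^{-i\xi\cdot x}u\,dx$, and $T_m$ denotes the Fourier multiplier operator with symbol $m$. The symbols of $L$ and $\bL$ are
\[
\psi(\xi)=\int(1-\cos\xi\cdot h)\,\nu(dh),\qquad
\bM(\xi)=\int(1-\cos\xi\cdot h)\,e_h\otimes e_h\,\nu(dh).
\]
The operators $P_t=e^{-tL}$ are convolutions with even probability measures. Fix $\lambda>0$ and put $\Lambda=\lambda+L$. For $s>0$, the operator $\lambda^{s/2}\Lambda^{-s/2}$ is an average of the $P_t$, and hence a contraction on $L^p$. The potential spaces of $\nu$ (see \cite{FJS}) are
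\[
\cL^p_s=\Lambda^{-s/2}L^p(\R^d;\C^d),\quad\text{with norm }\|\Lambda^{s/2}u\|_p,\qquad s=1,2.
\]
Thus $\cL^p_2$ is the domain of $L$ in $L^p$. It contains $W^{2,p}$ continuously, and Schwartz functions are dense in it.

\begin{definition}
The measure $\nu$ satisfies \emph{Korn's condition} with constant $\kappa\in(0,1]$ if
\begin{equation}\label{K}
\lambda I+\bM(\xi)\ \ge\ \kappa\,(\lambda+\psi(\xi))\,I\qquad\text{for all }\xi\in\R^d. \tag{K}
\end{equation}
Equivalently, $\kappa(\lambda\|u\|_2^2+\|\Upsilon(u)\|_2^2)\le\lambda\|u\|_2^2+\|D(u)\|_2^2$ for all $u\in L^2$.
\end{definition}

\begin{theorem}\label{thm:solv}
Let $\nu$ be a symmetric L\'evy measure and $1<p<\infty$. Then $\lambda+\bL$ extends to a bounded operator $\cL^p_2\to L^p$. This operator is an isomorphism if and only if \eqref{K} holds for some $\kappa$. In that case
\begin{equation}\label{ell}
\lambda\|u\|_p+\|Lu\|_p\le C\|\lambda u+\bL u\|_p .
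\end{equation}
Moreover, for every $f\in L^p(\R_+\times\R^d;\C^d)$ the problem $\partial_tu+\lambda u+\bL u=f$, $u(0)=0$, then has a unique solution in $W^{1,p}(\R_+;L^p)\cap L^p(\R_+;\cL^p_2)$, and
\begin{equation}\label{par}
\|\partial_tu\|_p+\lambda\|u\|_p+\|Lu\|_p\le C\|f\|_p .
\end{equation}
The constant $C$ depends only on $d$, $p$ and $\kappa$.
\end{theorem}

If $\bM\ge\kappa\psi I$, then \eqref{K} holds for all $\lambda$ with the same $\kappa$, and \eqref{ell} gives $\|Lu\|_p\le C\|\bL u\|_p$. The inequality $\bM\ge\kappa\psi I$ is preserved by dilations, rotations and superpositions of measures. Up to a change of $\kappa$, it is also preserved when $\nu$ is multiplied by an even function bounded above and away from zero. Here are two families of examples.

First, every radial $\nu$ satisfies it with $\kappa=\kappa(d)$. It suffices to consider surface measure on the unit sphere. For unit $v$, the ratio $v\cdot\bM(\xi)v/\psi(\xi)$ is then continuous and positive for $\xi\ne0$, and it stays away from zero as $|\xi|\to0$ and $|\xi|\to\infty$. In particular, our estimates are uniform in the horizon.

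Second, it holds for unit masses at the points $e_j-e_k$, $0\le j\ne k\le d$, where $e_0=0$ and $e_1,\dots,e_d$ is the standard basis. Indeed, let $a$ and $b$ be the diameters of $\{0,\dots,d\}$ in the pseudometrics $a_{jk}=|\sin(\xi\cdot(e_j-e_k)/2)|$ and $b_{jk}=|v\cdot(e_j-e_k)|$. The pairs with $a_{jk}<a/d$ form a disconnected graph. The remaining pairs therefore form a connected graph, and one of them has $b_{jk}\ge b/d$. Superpositions of such measures give atomic and fibered kernels with no definite order.

For $\nu=|h|^{-d-2s}dh$ the matrix $\bM$ can be inverted explicitly, and this leads to the $L^p$ estimates of \cite{KMS,MS}. The most general previous result for the system that we know is that of Abbate and Mengesha \cite{AM}. It covers densities comparable to $|h|^{-d-2s}$, which need not be symmetric. For scalar equations more is known: after the work of Dong and Kim \cite{DK} on such densities, Dong and Ryu \cite{DR} treated singular measures of a fixed order $\sigma\in(0,2)$. Theorem~\ref{thm:solv} dispenses with both the density and the order, and its hypothesis is necessary.

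The proof starts from the multiplier theorem of Ba\~nuelos and Bogdan \cite{BB}. It shows that the entries of
\begin{equation}\label{m}
m=\frac{\lambda I+\bM}{\lambda+\psi}
\end{equation}
are $L^p$ multipliers. The difficulty is to invert $m$, since the reciprocal of a multiplier that is bounded away from zero need not be a multiplier \cite{Zafran}. Perturbation from $L^2$, as in \cite{Meyers,ABES}, gives invertibility for $p$ near $2$. For the scalar functions $\bar v\cdot mv$, the positivity of the kernel provides a free small parameter, and the perturbation then reaches every $p$. We pass from these functions to the matrix by Gelfand theory.

Our second result concerns the first order potential space.

\begin{theorem}\label{thm:pot}
Let $\nu$ be a symmetric L\'evy measure.
\begin{enumerate}
\item[(a)] Suppose that \eqref{K} holds and $1<p<\infty$. If $u\in L^p$ and $D(u)\in L^p$, then $u\in\cL^p_1$ and
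\begin{equation}\label{lower}
\|\Lambda^{1/2}u\|_p\le C(d,p,\kappa)\big(\sqrt\lambda\,\|u\|_p+\|D(u)\|_p\big).
\end{equation}
\item[(b)] Let $2\le p<\infty$. The inequality
\begin{equation}\label{kornp}
\|\Upsilon(u)\|_p\le C\big(\sqrt\lambda\,\|u\|_p+\|D(u)\|_p\big),\qquad u\in L^p,
\end{equation}
holds for some $C$ if and only if \eqref{K} holds for some $\kappa$. In that case one can take $C=C(d,p,\kappa)$, and $\cL^p_1=\{u\in L^p:D(u)\in L^p\}$ with equivalent norms.
\end{enumerate}
\end{theorem}

For the fractional kernel, the characterization by $\Upsilon$ is due to Stein \cite{Stein61} and the characterization by $D$ is due to Scott and Mengesha \cite{SMpot}. Scalar estimates for $\Upsilon$ with general $\nu$ are contained in the work of Junge, Mei and Parcet \cite{JMP}. The equality of spaces in (b) does not hold for all kernels when $p<2$. For the fractional kernel and $p\le 2d/(d+2s)$, the function $D(u)$ decays too slowly to lie in $L^p$ even when $u$ is a nonzero test function.

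The two theorems have a consequence for heterogeneous materials. Let $A(x,y)=A(y,x)$ be measurable with $0<\alpha_1\le A\le\alpha_2$, and set
\[
\cE_A(u,w)=\frac12\iint A(x,x+h)\,(\Delta_hu\cdot e_h)(\Delta_hw\cdot e_h)\,\nu(dh)\,dx .
\]

\begin{corollary}\label{cor:meyers}
Assume \eqref{K}. Let $2\le p<\infty$ and $f\in L^2\cap L^p$. Suppose that $u\in\cL^2_1$ satisfies
$\lambda\langle u,w\rangle+\cE_A(u,w)=\langle f,\Lambda^{1/2}w\rangle$ for all $w\in\cL^2_1$.
There are positive numbers $\eps_1(d,\kappa,\alpha_1,\alpha_2)$ and $\eps_2(d,\kappa,p)$ such that, if $p<2+\eps_1$ or $\sup|A-1|<\eps_2$, then $u\in\cL^p_1$ and
\[
\sqrt\lambda\,\|u\|_p+\|\Upsilon(u)\|_p\le C(d,p,\kappa,\alpha_1,\alpha_2)\|f\|_p .
\]
\end{corollary}

The first alternative is a version, for arbitrary kernels, of the Meyers-type estimate in \cite{SMpot}.

The scalar theory of \cite{DR} allows kernels that are merely measurable in time. For systems with general kernels this is not possible. Below, $\delta_h$ is the unit mass at $h$, and $\sigma_r$ is normalized Lebesgue measure on the ball $B_r$.

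\begin{theorem}\label{thm:time}
Let $1<p<\infty$, $p\neq2$. There are $K,\gamma>0$ and a piecewise constant function $h:\R_+\to B_1\setminus\{0\}$ such that the measures $\nu_t=\sigma_1+\frac K2(\delta_{h(t)}+\delta_{-h(t)})$ have the following properties. Their symbols satisfy
\begin{equation}\label{unif}
c\min(1,|\xi|^2)\,I\le\bM_t(\xi)\le C\min(1,|\xi|^2)\,I
\end{equation}
with $c,C>0$ independent of $t$ and $\xi$. However, the solution operator $U(t)$ of $\partial_tu+\bL_tu=0$ satisfies $\|U(t_n)\|_{L^p\to L^p}\ge e^{\gamma t_n}$ along a sequence $t_n\to\infty$. In particular, the parabolic assertion of Theorem~\ref{thm:solv} fails for $\bL_t$ when $0<\lambda<\gamma$.
\end{theorem}

Finally, one can ask for Korn's inequality between the Gagliardo-type energies:
\begin{equation}\label{gag}
\iint|\Delta_hu|^p\,\nu(dh)\,dx\le C\Big(\|u\|_p^p+\iint|\Delta_hu\cdot e_h|^p\,\nu(dh)\,dx\Big).
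\end{equation}
The problem of finding general conditions on the kernel for such an inequality is raised in \cite{SMkorn}. Recent results for radial kernels on bounded domains are in \cite{Scott,HM}. For $p=2$, \eqref{gag} and \eqref{kornp} are equivalent. For $p>2$ they are not.

\begin{proposition}\label{prop:gag}
There is a symmetric L\'evy measure with $\bM\ge\kappa\psi I$, $\kappa>0$, for which \eqref{gag} fails for every $p>2$.
\end{proposition}

We do not know whether \eqref{K} implies \eqref{gag} for $1<p<2$.

\section{Solvability of the coupled system in $L^p$}\label{sec:solv}

In this section we prove Theorem~\ref{thm:solv}. Let $\cM_p$ be the set of scalar $L^p$ Fourier multipliers, with the operator norm. It is a commutative unital Banach algebra, $\cM_2=L^\infty$, and $\cM_p=\cM_{p'}$ isometrically. Its closed balls are closed under almost everywhere convergence. Put $p^*=\max(p,p')$. For a bounded even Borel function $\phi$ write
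\[
\psi_\phi(\xi)=\int(1-\cos\xi\cdot h)\,\phi(h)\,\nu(dh).
\]

\subsection{Key inequalities}

We need two known scalar estimates, both valid for every symmetric L\'evy measure.

\begin{theorem}[Ba\~nuelos and Bogdan \cite{BB}]\label{thm:BB}
If $|\phi|\le1$, $|c|\le1$ and $\lambda>0$, then
\[
\Big\|\frac{c\lambda+\psi_\phi}{\lambda+\psi}\Big\|_{\cM_p}\le p^*-1,\qquad 1<p<\infty.
\]
\end{theorem}

The statement in \cite{BB} is the bound for $\psi_\phi/\psi$. To obtain the form above, apply it to the measure $\nu+\lambda\gamma_R$, where $\gamma_R$ is the centered Gaussian measure with covariance $RI$, and to the density of $\phi\nu+c\lambda\gamma_R$ with respect to that measure. Then let $R\to\infty$.

\begin{theorem}[Lamberton \cite{Lamberton}]\label{thm:Lam}
For $1<p<\infty$, the operator $\partial_t+\Lambda$ is an isomorphism from $W^{1,p}(\R;L^p)\cap L^p(\R;\cL^p_2)$ onto $L^p(\R^{1+d};\C^d)$, and
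\[
\Big\|\frac{\lambda+\psi(\xi)}{i\tau+\lambda+\psi(\xi)}\Big\|_{\cM_p(\R^{1+d})}\le C(p).
\]
\end{theorem}

Maximal regularity holds for every self-adjoint semigroup that is contractive on all $L^q$. This class is closed under direct sums and rescaling of time, so the constant depends on $p$ alone. The same remark applies to the other semigroup estimates quoted below.

\subsection{Inversion of the quadratic forms}

\begin{lemma}\label{lem:scalar}
Let $0\le\phi\le1$, and suppose that $a=(\lambda+\psi_\phi)/(\lambda+\psi)\ge\kappa$. Then
$\|1/a\|_{\cM_p}\le\kappa^{-1}(4p^*)^{p^*-1}$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
By duality we may assume $p\ge2$. For $\eps>0$ let
\[
b=\frac{\eps}{\eps+a}=\frac{\eps\lambda+\eps\psi}{(1+\eps)\lambda+\psi_{\eps+\phi}} .
\]
Apply Theorem~\ref{thm:BB} to the measure $(\eps+\phi)\nu$ and the function $\eps/(\eps+\phi)$, with $(1+\eps)\lambda$ in place of $\lambda$. It gives $\|b\|_{\cM_{2p}}\le2p$ for every $\eps$. On the other hand, $\|b\|_{\cM_2}\le\eps/\kappa$. By the Riesz--Thorin theorem,
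\[
\|b\|_{\cM_p}\le2p\,(\eps/\kappa)^{1/(p-1)} .
\]
The right side equals $1/2$ for $\eps=\kappa(4p)^{1-p}$. For this $\eps$, the series $\eps/a=\sum_{n\ge1}b^n$ converges in $\cM_p$, and its sum has norm at most $1$.
\end{proof}

\subsection{Inversion of the matrix symbol}

\begin{lemma}\label{lem:alg}
For every $d$ and $C_0$ there is $C_1$ with the following property. Let $m$ be a $d\times d$ matrix over a commutative unital complex Banach algebra $\mathcal A$, with $\|m_{jk}\|\le C_0$. Suppose that for every unit vector $v\in\C^d$ the element $\bar v\cdot mv$ has an inverse of norm at most $C_0$. Then $m$ is invertible over $\mathcal A$, and the entries of $m^{-1}$ have norm at most $C_1$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $\mathcal A$. Suppose that the complex matrix $\chi(m)=(\chi(m_{jk}))$ annihilates a unit vector $v$. Then $\chi(\bar v\cdot mv)=\bar v\cdot\chi(m)v=0$, which is impossible for an invertible element. Hence $\chi(\det m)=\det\chi(m)\ne0$ for every $\chi$. By Gelfand's theorem $\det m$ is invertible, and by Cramer's rule so is $m$.

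Suppose that no constant $C_1$ exists. Then there are pairs $(\mathcal A_n,m_n)$ satisfying the hypotheses such that the entries of $m_n^{-1}$ are unbounded in $n$. The bounded sequences $(a_n)$, $a_n\in\mathcal A_n$, form a commutative unital Banach algebra with the supremum norm. The matrix $(m_n)$ satisfies the hypotheses in this algebra, so it is invertible there. This says that the entries of $m_n^{-1}$ are bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
Let $m$ be given by \eqref{m}.

\smallskip\noindent\textbf{Step I: boundedness and necessity.}
Theorem~\ref{thm:BB} with $\phi=h_jh_k/|h|^2$ gives $\|m_{jk}\|_{\cM_p}\le p^*-1$. Thus $\lambda+\bL=T_m\Lambda$ is bounded from $\cL^p_2$ to $L^p$, and it is an isomorphism exactly when $T_m$ is invertible on $L^p$. In that case $T_m^{-1}$ commutes with translations, so it has a bounded symbol. This symbol is the inverse of $m$ almost everywhere. Since $m$ is continuous and positive semidefinite, \eqref{K} follows.

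\smallskip\noindent\textbf{Step II: the elliptic estimate.}
Assume \eqref{K}. For a unit vector $v\in\C^d$ let $\psi^v=\psi_\phi$ with $\phi(h)=|v\cdot e_h|^2$. Since $m$ is real and symmetric,
\[
a_v:=\bar v\cdot mv=\frac{\lambda+\psi^v}{\lambda+\psi}\ge\kappa .
\]
Lemma~\ref{lem:scalar} bounds $1/a_v$ in $\cM_p$ uniformly in $v$. Lemma~\ref{lem:alg} then gives
\begin{equation}\label{inv}
\|(m^{-1})_{jk}\|_{\cM_p}\le C(d,p,\kappa),\qquad 1<p<\infty .
\end{equation}
Hence $\lambda+\bL$ is an isomorphism and $\|\Lambda u\|_p\le C\|(\lambda+\bL)u\|_p$. Since $\lambda\|u\|_p\le\|\Lambda u\|_p$, we obtain \eqref{ell}.

\smallskip\noindent\textbf{Step III: the parabolic estimate.}
Set
\[
\omega=\frac{\lambda+\psi}{i\tau+\lambda+\psi},\qquad
\omega_v=\frac{\lambda+\psi^v}{i\tau+\lambda+\psi^v},\qquad
\widetilde m=\frac{(i\tau+\lambda)I+\bM}{i\tau+\lambda+\psi}.
\]
By Theorem~\ref{thm:Lam}, $\omega$ and $\omega_v$ have norm at most $C(p)$ in $\cM_p(\R^{1+d})$. Furthermore,
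\[
\widetilde m=(1-\omega)I+\omega m,\qquad
(\bar v\cdot\widetilde mv)^{-1}=1-\omega_v+\omega_v/a_v .
\]
Lemma~\ref{lem:alg} shows that $T_{\widetilde m}$ has an inverse of norm at most $C(d,p,\kappa)$ on $L^p(\R^{1+d};\C^d)$. Now $\partial_t+\lambda+\bL=T_{\widetilde m}(\partial_t+\Lambda)$, so Theorem~\ref{thm:Lam} gives unique solvability and \eqref{par} on the whole time axis.

For $f\in L^2\cap L^p$ the solution is $\int_{-\infty}^te^{-(t-s)(\lambda+\bL)}f(s)\,ds$. By density, for any $f\in L^p$ that vanishes for $t<0$, the solution vanishes for $t\le0$. Extension by zero now gives both existence and uniqueness on $\R_+$.
\end{proof}

\begin{remark}
The same proof applies when $e_h\otimes e_h$ in \eqref{op} is replaced by any even Borel function $\mathbb K(h)$ with values in the Hermitian $N\times N$ matrices and $0\le\mathbb K\le I$. The constants then depend on $N$, $p$ and $\kappa$, and not on $d$.
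\end{remark}

\section{Characterization of potential spaces}\label{sec:pot}

We deduce Theorem~\ref{thm:pot} from \eqref{inv} by duality. The link between differences and potentials is provided by scalar Littlewood--Paley theory.

\subsection{Littlewood--Paley functions}

For real $g$ define
\[
G(g)=\Big(\int_0^\infty\!\!\int|\Delta_hP_tg|^2\,\nu(dh)\,dt\Big)^{1/2}.
\]
Let $G_-(g)$ be the same expression with $\Delta_hP_tg$ replaced by its negative part.

\begin{lemma}\label{lem:LP}
Let $0\le g\in L^q$. If $2\le q<\infty$, then $\|G(g)\|_q\le C(q)\|g\|_q$. If $1<q\le2$, then $\|G_-(g)\|_q\le C(q)\|g\|_q$.
\end{lemma}

These estimates are due to Ba\~nuelos, Bogdan and Luks \cite{BBL} under a growth condition on $\psi$; see also Dungey \cite{Dungey}. The appendix gives the short proof for general $\nu$.

Let $Q_t=e^{-t\Lambda}$. We also use the estimate
\begin{equation}\label{horiz}
\Big\|\Big(\int_0^\infty|\Lambda^{1/2}Q_tF|^2\,dt\Big)^{1/2}\Big\|_p\le C(p)\|F\|_p,\qquad1<p<\infty,
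\end{equation}
which holds for all symmetric contraction semigroups \cite{Cowling,CDMY}. By the Marcinkiewicz--Zygmund theorem it extends to $F$ with values in a Hilbert space.

For a function $F(x,h)$, write $|F|_\nu(x)=(\int|F(x,h)|^2\nu(dh))^{1/2}$. We call $F$ \emph{odd} if $F(x+h,-h)=-F(x,h)$. Every difference $\Delta_hg(x)$ is odd.

\begin{lemma}\label{lem:pair}
Let $1<p<\infty$ and $g\in L^2\cap L^{p'}$, and suppose that $|F|_\nu\in L^2\cap L^p$. If $p\le2$, or if $F$ is odd, then
\[
\Big|\iint F\,\Delta_h\Lambda^{-1/2}g\ \nu(dh)\,dx\Big|\le C(p)\,\big\||F|_\nu\big\|_p\,\|g\|_{p'} .
\]
\end{lemma}

\begin{proof}
By linearity we may assume $g\ge0$. Let $F_t=\Lambda^{1/2}Q_tF$, where the operators act in the variable $x$. By Plancherel's theorem the integral equals
\[
2\int_0^\infty\!\!\iint F_t\,\Delta_hQ_tg\ \nu(dh)\,dx\,dt ,
\]
and both factors are square integrable in $(t,x,h)$. Recall that $Q_t=e^{-\lambda t}P_t$. If $p\le2$, apply the Cauchy--Schwarz inequality in $(t,h)$ and H\"older's inequality in $x$. The claim then follows from \eqref{horiz}, with values in $L^2(\nu)$, and the bound for $G(g)$ in $L^{p'}$.

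Now let $p>2$ and let $F$ be odd. Then $F_t$ is odd, because $\Lambda^{1/2}Q_t$ commutes with translations. The map $(x,h)\mapsto(x+h,-h)$ preserves the measure and the integrand, and it reverses the sign of $\Delta_hQ_tg$. So the integral is twice the integral over $\{\Delta_hQ_tg<0\}$. We conclude as before, with $G_-$ in place of $G$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:pot} and Corollary~\ref{cor:meyers}}

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
\textbf{Step I.} Let $p\ge2$. Lemma~\ref{lem:pair}, used with the exponent $p'\le2$, gives by duality $\|\Upsilon(\Lambda^{-1/2}g)\|_p\le C\|g\|_p$ for $g\in L^2\cap L^p$. Fatou's lemma extends this to $g\in L^p$. Thus, for every $\nu$,
\begin{equation}\label{upper}
\sqrt\lambda\,\|u\|_p+\|\Upsilon(u)\|_p\le C(d,p)\|\Lambda^{1/2}u\|_p,\qquad u\in\cL^p_1,\quad p\ge2 .
\end{equation}

\noindent\textbf{Step II.} We prove (a) under the additional assumption $u\in\cL^2_1$. Given a vector field $g\in L^2\cap L^{p'}$, put $w=\Lambda^{-1/2}T_{m^{-1}}g$. Since $(\lambda I+\bM)(\lambda+\psi)^{-1/2}m^{-1}=(\lambda+\psi)^{1/2}I$, Plancherel's theorem gives
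\[
\langle\Lambda^{1/2}u,g\rangle=\lambda\langle u,w\rangle+\frac12\iint F\cdot\Delta_hw\ \nu(dh)\,dx,
\qquad F=(\Delta_hu\cdot e_h)\,e_h .
\]
The components of $F$ are odd, and $|F|_\nu=\sqrt2\,D(u)$. Also $\sqrt\lambda\|w\|_{p'}\le\|T_{m^{-1}}g\|_{p'}\le C\|g\|_{p'}$, by \eqref{inv}. Lemma~\ref{lem:pair} therefore bounds the right side by $C(\sqrt\lambda\|u\|_p+\|D(u)\|_p)\|g\|_{p'}$. This proves \eqref{lower}.

\smallskip\noindent\textbf{Step III.} Let $u$ be as in (a) and let $u_\eps=\rho_\eps*u$ be a standard mollification. Minkowski's inequality gives $D(u_\eps)\le\rho_\eps*D(u)$. If $p\le2$, then $u_\eps\in W^{2,2}$, and Step II applies to $u_\eps$. If $p>2$, approximate $u_\eps$ in $W^{2,p}$ by Schwartz fields. By \eqref{upper}, both sides of \eqref{lower} converge, so \eqref{lower} again holds for $u_\eps$. In either case $\Lambda^{1/2}u_\eps$ is bounded in $L^p$. A weak limit point $g$ satisfies $u=\Lambda^{-1/2}g$ and the required bound. This proves (a). Together with \eqref{upper} and $D\le\Upsilon$, it also proves all of (b) except the necessity of \eqref{K}.

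\smallskip\noindent\textbf{Step IV.} Assume \eqref{kornp}. Fix $\xi\in\R^d$, a unit vector $v\in\R^d$, and $\varphi\in C_c^\infty$ with $\|\varphi\|_p=1$. Let $\varphi_\eps(x)=\eps^{d/p}\varphi(\eps x)$ and $u=e^{i\xi\cdot x}\varphi_\eps v$. Then
\[
\Delta_hu=e^{i\xi\cdot x}\big[(e^{i\xi\cdot h}-1)\varphi_\eps+e^{i\xi\cdot h}\Delta_h\varphi_\eps\big]v .
\]
Since $p\ge2$, Minkowski's inequality gives $\|\Upsilon(\varphi_\eps)\|_p^2\le C\int\min(1,\eps^2|h|^2)\,\nu(dh)$, which tends to $0$ with $\eps$. In the limit, \eqref{kornp} becomes $\psi(\xi)^{1/2}\le C(\lambda^{1/2}+(v\cdot\bM(\xi)v)^{1/2})$. This implies \eqref{K}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:meyers}]
For a bounded symmetric function $B(x,y)$, define an operator $S_B$ on $L^2$ by $\langle S_Bg,g'\rangle=\cE_B(\Lambda^{-1/2}g,\Lambda^{-1/2}g')$. Multiplication by $B(x,x+h)$ preserves odd functions. So Lemma~\ref{lem:pair} and \eqref{upper} give $\|S_B\|_{L^q\to L^q}\le C(d,q)\sup|B|$ for $2\le q<\infty$. The field $g=\Lambda^{1/2}u$ solves $Tg=f$, where
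\[
T=\lambda\Lambda^{-1}+S_A=T_m+S_{A-1}.
\]
If $\sup|A-1|$ is small, then by \eqref{inv} the Neumann series for $(T_m+S_{A-1})^{-1}$ converges on both $L^2$ and $L^p$.

For general $A$, the operator $T$ is self-adjoint on $L^2$, and $\kappa\min(1,\alpha_1)\le T\le\alpha:=\max(1,\alpha_2)$. Thus $I-T/\alpha$ has norm at most $1-c$ on $L^2$, where $c=\kappa\min(1,\alpha_1)/\alpha$, and norm at most $C(d)$ on $L^4$. By interpolation its norm on $L^p$ is at most $1-c/2$ when $2\le p<2+\eps_1$. Again the Neumann series converges on both spaces. In either case $\|g\|_p\le C\|f\|_p$, and \eqref{upper} completes the proof.
\end{proof}

\section{Two counterexamples}\label{sec:ex}

Let $\bM^0$ be the matrix symbol of $\sigma_1$. Since $\sigma_1$ is radial, $\bM^0(\xi)$ is comparable to $\min(1,|\xi|^2)I$. By the Riemann--Lebesgue lemma, $\bM^0(\xi)\to I/d$ as $|\xi|\to\infty$.

\subsection{Kernels that depend on time}

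We use the transference principle \cite{CW} in the following form. Let $\mu$ be a finite matrix-valued measure on $\R^d$ and let $\xi_0,\dots,\xi_k\in\R^d$. Then
\[
\mathbb Z^k\ni a\longmapsto\widehat\mu(\xi_0+a_1\xi_1+\dots+a_k\xi_k)
\]
is a multiplier on $L^p(\mathbb T^k;\C^d)$, with norm at most that of convolution with $\mu$ on $L^p(\R^d;\C^d)$. To see this, convolve $\mu$ with $x\mapsto1_{B_R}(x)e^{i\xi_0\cdot x}F(y+(\xi_l\cdot x)_{l=1}^k)$, integrate the $p$th power of the norm over $y\in\mathbb T^k$, divide by $|B_R|$, and let $R\to\infty$.

The idea of the construction is that a very stiff bond, acting for a short time, either projects a Fourier mode or leaves it unchanged, according to its frequency. Noncommuting projections can be composed to produce a multiplier whose $L^p$ norm exceeds one.

\begin{proof}[Proof of Theorem~\ref{thm:time}]
For any $K$ and $h(\cdot)$, \eqref{unif} holds because $1-\cos\xi\cdot h\le2\min(1,|\xi|^2)$ when $|h|\le1$.

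\smallskip\noindent\textbf{Step I: a scalar multiplier.}
For $s\in\{0,1\}^2$ let $\beta(s)=1-s_1s_2$. We claim that the multiplier $a\mapsto\beta(a\bmod2)$ has norm greater than $1$ on $L^p(\mathbb T^2)$. Conjugation by $e^{i(y_1+y_2)}$ turns its operator into $I-E$, where $E$ is the average over translations by $\{0,\pi\}^2$. Let $f_0=3$ on $[0,\pi)^2$ and $f_0=-1$ elsewhere. Then $(I-E)(f_0+c)=f_0$ for every real $c$. The derivative of $\|f_0+c\|_p^p$ at $c=0$ is a positive multiple of $3^{p-1}-3\ne0$. Hence $\|f_0+c\|_p<\|f_0\|_p$ for some $c$, which proves the claim.

Consequently there are trigonometric polynomials $f,g$ with $\|f\|_p=\|g\|_{p'}=1$, for normalized measure, such that
\[
\sum_s c(s)\beta(s)>1,\qquad\text{where}\quad c(s)=\sum_{a\equiv s\ (\mathrm{mod}\ 2)}\widehat f(a)\,\widehat g(-a).
\]

\noindent\textbf{Step II: a product of projections.}
For an integer $J\geq 2$ let $v_j=\cos(\frac{\pi j}{2J})e_1+\sin(\frac{\pi j}{2J})e_2$. Let $n_j$ be a unit vector in the span of $e_1,e_2$ that is orthogonal to $v_j$. Define
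\[
(\theta_1,\dots,\theta_{2J+1})=(n_1,\dots,n_J,\ e_2,\ n_{J-1},\dots,n_0).
\]
Give the middle index the label $\ell_{J+1}=2$ and all other indices the label $\ell_j=1$. For $k>0$ put
\[
B(s)=\prod_{j=1}^{2J+1}\exp\big(-k\,s_{\ell_j}\,\theta_j\otimes\theta_j\big),\qquad Z=\sum_sc(s)B(s).
\]
In all products, later factors stand to the left. As $k\to\infty$, a factor with $s_{\ell_j}=1$ tends to the orthogonal projection onto $\theta_j^\perp$. When $s_1=1$, the first $J$ projections carry $e_1$ to $\cos^J(\frac\pi{2J})e_2$. The middle factor annihilates this vector if $s_2=1$. Otherwise the last $J$ projections carry it back to a multiple of $e_1$. Thus
\[
\lim_{k\to\infty}B(s)e_1=
\begin{cases}
e_1,&s_1=0,\\
\cos^{2J}(\frac{\pi}{2J})\,e_1,&s=(1,0),\\
0,&s=(1,1).
\end{cases}
\]
So $e_1$ is an eigenvector of $\lim_kZ$, and its eigenvalue tends to $\sum_sc(s)\beta(s)$ as $J\to\infty$. By continuity of eigenvalues we can fix $J$, and then $k$, so that $Zv=zv$ for some unit vector $v\in\C^d$ and some $|z|>1$.

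Choose $\tau>0$ so small that $T=(2J+1)\tau$ satisfies $e^{-T/d}|z|=e^{\gamma T}$ with $\gamma>0$, and put $K=k/(2\tau)$. For $i\ge1$ and $1\le j\le2J+1$, choose $h_{ij}=r_{ij}\theta_j$ with $r_{ij}\in(\frac12,1)$ so that these vectors are linearly independent over $\mathbb Q$. This can be done inductively, since each step excludes only countably many values. Divide $[(i-1)T,iT)$ into $2J+1$ intervals of length $\tau$, and let $h(t)=h_{ij}$ on the $j$th of them.

\smallskip\noindent\textbf{Step III: growth.}
The operator $U(nT)$ is convolution with a finite matrix-valued measure. Its symbol is
\[
\Phi(\xi)=\prod_{i=1}^n\prod_{j=1}^{2J+1}\exp\Big(-\tau\bM^0(\xi)-\frac k2(1-\cos\xi\cdot h_{ij})\,\theta_j\otimes\theta_j\Big).
\]
By Kronecker's theorem, the phases $(\xi\cdot h_{ij})_{i\le n,\,j}$, taken modulo $2\pi$, fill a dense subset of the torus. For $i\le n$ and $\ell\in\{1,2\}$, choose a sequence $\xi^N_{i\ell}$ such that, as $N\to\infty$, the phase $\xi^N_{i\ell}\cdot h_{i'j}$ tends to $\pi$ if $(i',\ell_j)=(i,\ell)$ and to $0$ otherwise. By recurrence, we can also choose $\xi_0^N$ with all phases tending to $0$ and with $|\xi_0^N|\ge N(1+\sum_{i,\ell}|\xi^N_{i\ell}|)$. For every $a\in\mathbb Z^{2n}$ we then have
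\[
\Phi\Big(\xi_0^N+\sum_{i,\ell}a_{i\ell}\,\xi^N_{i\ell}\Big)\longrightarrow e^{-nT/d}B(s^n)\cdots B(s^1),\qquad s^i=(a_{i1},a_{i2})\bmod2 .
\]
By transference, the limit is a multiplier on $L^p(\mathbb T^{2n};\C^d)$ of norm at most $\|U(nT)\|_{L^p\to L^p}$. Apply it to $f(y^1)\cdots f(y^n)v$, where $y^i\in\mathbb T^2$, and pair the result with $g(y^1)\cdots g(y^n)\bar v$. The pairing equals $e^{-nT/d}\,\bar v\cdot Z^nv$. Hence $\|U(nT)\|_{L^p\to L^p}\ge e^{\gamma nT}$.

For the last assertion, take a smooth $\chi$ with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$, and let $u_0\in L^p$. The operators $\bL_t$ are uniformly bounded on $L^p$. Thus $\chi(t)e^{-\lambda t}U(t)u_0$ is the only solution with zero initial value and right side $\chi'(t)e^{-\lambda t}U(t)u_0$. If it belonged to $W^{1,p}(\R_+;L^p)$ for every $u_0$, the uniform boundedness principle would give $\|U(t)\|\le Ce^{\lambda t}$. This is false for $\lambda<\gamma$.
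\end{proof}

\subsection{Gagliardo-type energies}

\begin{proof}[Proof of Proposition~\ref{prop:gag}]
Let $R_k=2^{-4^k}$ and
\[
\nu=\sum_{k\ge1}\Big(R_k^{-3}\,\sigma_{R_k^2}+\tfrac12R_k^{-1}\big(\delta_{R_ke_1}+\delta_{-R_ke_1}\big)\Big).
\]
The $k$th term has second moment at most $2R_k$, so $\nu$ is a L\'evy measure. We have
\[
R_k^{-1}(1-\cos R_k\xi_1)\le2R_k^{-3}\min(1,R_k^4|\xi|^2).
\]
Thus the scalar symbol of the atoms is bounded by a constant times that of the radial part. It follows that $\bM\ge\kappa\psi I$ with $\kappa=\kappa(d)$.

Fix a nonzero $\varphi\in C_c^\infty$ and let $u_k=\varphi(x)\cos(\pi x_1/R_k)\,e_2$. Then $\|\Delta_hu_k\|_p\le C\min(1,|h|/R_k)$, and $\|\Delta_{R_ke_1}u_k\|_p\ge c>0$ for large $k$. So the left side of \eqref{gag} is at least a constant times $R_k^{-1}$. The atoms do not contribute to the right side, since $u_k\cdot e_1=0$. For $p>2$, the right side is therefore at most
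\[
C\Big(1+\sum_{l<k}R_l^{-3}+R_k^{-p}\sum_{l\ge k}R_l^{2p-3}\Big)\le C\big(R_k^{-3/4}+R_k^{p-3}\big)=o(R_k^{-1}).\qedhere
\]
\end{proof}

\section{Conclusion}

For a homogeneous bond-based peridynamic material in $\R^d$, Korn's inequality in $L^2$ is necessary and sufficient for maximal $L^p$ regularity. For $p\ge2$ it is also necessary and sufficient for the description of the potential space by projected differences. The condition can be checked on plane waves, and no other feature of the kernel enters the constants. The estimates are therefore uniform along any family of kernels with a common Korn constant, such as a family with vanishing horizon. They do not extend to general kernels that vary in time, or to the Gagliardo-type energies with $p>2$. Whether \eqref{K} implies \eqref{gag} for $1<p<2$ is left open.

\appendix
\section{Proof of Lemma~\ref{lem:LP}}

By Fatou's lemma we may assume that $g$ is continuous with compact support. The semigroups of the measures $1_{\{|h|>1/n\}}\nu$, applied to such a $g$, converge pointwise to $P_tg$. By Fatou's lemma again, we may assume that $\nu$ is finite. Write $g_t=P_tg$.

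Let $1<q\le2$. For $0\le b<a$ we have $a^{q-1}-b^{q-1}\ge(q-1)a^{q-2}(a-b)$. With the symmetry of $\nu$ this gives
\[
-\frac d{dt}\|g_t\|_q^q=\frac q2\iint\Delta_hg_t\,\Delta_h(g_t^{q-1})\,\nu(dh)\,dx
\ge q(q-1)\iint_{\Delta_hg_t<0}g_t^{q-2}|\Delta_hg_t|^2\,\nu(dh)\,dx .
\]
Integrate in $t$ and put $g^*=\sup_tg_t$. We obtain $G_-(g)^2\le(g^*)^{2-q}H$ for a function $H\ge0$ with $q(q-1)\|H\|_1\le\|g\|_q^q$. By H\"older's inequality and Stein's maximal theorem \cite{Stein70},
\[
\|G_-(g)\|_q^q\le\|g^*\|_q^{q(2-q)/2}\,\|H\|_1^{q/2}\le C(q)\|g\|_q^q .
\]

Let $q\ge2$, and let $X_t$ be the compound Poisson process with jump measure $\nu$. Put $\Gamma_s=\int|\Delta_hg_s|^2\,\nu(dh)$. The martingale $g_{T-t}(x+X_t)$, $0\le t\le T$, has total predictable quadratic variation $\int_0^T\Gamma_s(x+X_{T-s})\,ds$. For $q\ge2$, the Burkholder inequality for the predictable variation \cite{LLP} gives
\[
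\mathbb E\Big(\int_0^T\Gamma_s(x+X_{T-s})\,ds\Big)^{q/2}\le C(q)\,\mathbb E|g(x+X_T)|^q .
\]
Integrate in $x$, substitute $y=x+X_T$, and apply Jensen's inequality to the expectation. This yields
\[
\Big\|\int_0^TP_s\Gamma_s\,ds\Big\|_{q/2}^{q/2}\le C(q)\|g\|_q^q .
\]
Since $P_s$ is an average that commutes with $\Delta_h$, we have $\Gamma_{2s}\le P_s\Gamma_s$. Letting $T\to\infty$ gives the bound for $G(g)$. \qed

\begin{thebibliography}{99}\small
\bibitem{AM} M. Abbate and T. Mengesha, \emph{A note on the $L^p$-solvability of a strongly-coupled nonlocal system of equations}, arXiv:2511.20772.
\bibitem{ABES} P. Auscher, S. Bortz, M. Egert and O. Saari, \emph{Nonlocal self-improving properties: a functional analytic approach}, Tunis. J. Math. 1 (2019).
\bibitem{BB} R. Ba\~nuelos and K. Bogdan, \emph{L\'evy processes and Fourier multipliers}, J. Funct. Anal. 250 (2007), 197--213.
\bibitem{BBL} R. Ba\~nuelos, K. Bogdan and T. Luks, \emph{Hardy--Stein identities and square functions for semigroups}, J. London Math. Soc. 94 (2016).
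\bibitem{CW} R. Coifman and G. Weiss, \emph{Transference Methods in Analysis}, Amer. Math. Soc., 1977.
\bibitem{Cowling} M. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. 117 (1983).
\bibitem{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi, \emph{Banach space operators with a bounded $H^\infty$ functional calculus}, J. Austral. Math. Soc. Ser. A 60 (1996).
\bibitem{DK} H. Dong and D. Kim, \emph{On $L_p$-estimates for a class of non-local elliptic equations}, J. Funct. Anal. 262 (2012).
\bibitem{DR} H. Dong and J. Ryu, \emph{$L_p$-estimates for nonlocal equations with general L\'evy measures}, arXiv:2512.24704.
\bibitem{Dungey} N. Dungey, \emph{A Littlewood--Paley--Stein estimate on graphs and groups}, Studia Math. 189 (2008), 113--129.
\bibitem{FJS} W. Farkas, N. Jacob and R. Schilling, \emph{Function spaces related to continuous negative definite functions: $\psi$-Bessel potential spaces}, Dissertationes Math. 393 (2001).
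\bibitem{HM} D. Harutyunyan and H. Mikayelyan, \emph{Nonlocal rigidity estimates in uniform domains}, arXiv:2611.08888.
\bibitem{JMP} M. Junge, T. Mei and J. Parcet, \emph{Noncommutative Riesz transforms: dimension free bounds and Fourier multipliers}, J. Eur. Math. Soc. 20 (2018).
\bibitem{KMS} M. Kassmann, T. Mengesha and J. Scott, \emph{Solvability of nonlocal systems related to peridynamics}, arXiv:1805.08817.
\bibitem{Lamberton} D. Lamberton, \emph{\'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$}, J. Funct. Anal. 72 (1987).
\bibitem{LLP} E. Lenglart, D. L\'epingle and M. Pratelli, \emph{Pr\'esentation unifi\'ee de certaines in\'egalit\'es de la th\'eorie des martingales}, S\'eminaire de Probabilit\'es XIV, Springer, 1980.
\bibitem{MS} T. Mengesha and J. Scott, \emph{The solvability of a strongly-coupled nonlocal system of equations}, arXiv:1906.10287.
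\bibitem{Meyers} N. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963).
\bibitem{Scott} J. Scott, \emph{Nonlocal geometric rigidity inequalities and the justification of linearized peridynamics}, arXiv:2610.28268.
\bibitem{SMkorn} J. Scott and T. Mengesha, \emph{A fractional Korn-type inequality}, arXiv:1808.02133.
\bibitem{SMpot} J. Scott and T. Mengesha, \emph{A potential space estimate for solutions of systems of nonlocal equations in peridynamics}, arXiv:1808.02137.
\bibitem{Silling} S. Silling, \emph{Reformulation of elasticity theory for discontinuities and long-range forces}, J. Mech. Phys. Solids 48 (2000).
\bibitem{Stein61} E. Stein, \emph{The characterization of functions arising as potentials}, Bull. Amer. Math. Soc. 67 (1961).
\bibitem{Stein70} E. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.
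\bibitem{Zafran} M. Zafran, \emph{The spectra of multiplier transformations on the $L_p$ spaces}, Ann. of Math. 103 (1976).
\end{thebibliography}

\end{document}
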